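\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Mhat}{\widehat{\mathcal{M}}}
\newcommand{\Uhat}{\widehat{\mathcal{U}}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Period maps for the moduli of curves]
{The moduli of Petri general curves and period maps: genus six is the last case}
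\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the moduli orbifold of Petri general curves of genus $g\ge 2$ is the complement of a Heegner divisor in an arithmetic quotient of a ball or of a domain of type IV if and only if $g=2,3,4$ or $6$. We also prove that six is the only genus $g\ge4$ in which it carries an integral variation of Hodge structure of K3 type, of any rank, with monodromy of types $A_1$ and $A_2$ at nodal and cuspidal curves.
\end{abstract}
\maketitle

\section*{Introduction}
This paper determines the genera in which the moduli space of curves has a uniformization like those found by Kond\=o in genus three and four \cite{K1,K2} and by Artebani and Kond\=o in genus six \cite{AK}. The case of genus two belongs to the list of Deligne and Mostow \cite{DM}. To our knowledge, neither a construction nor an obstruction was available in genus five or in genus seven.

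Let $\calU_g\subset\calM_g$ be the open set of Petri general curves. In each of the four known cases, the periods of an auxiliary cyclic cover give an isomorphism of orbifolds
\[
\calU_g\cong(\calD\setminus\calH)/\Gamma. \tag{$*$}
\]
Here $\calD$ is a ball or a domain of type IV, $\Gamma$ is an arithmetic group and $\calH$ is a Heegner divisor, one of whose components parametrizes nodal curves. We prove that \emph{an isomorphism $(*)$ exists if and only if $g=2,3,4$ or $6$} (Theorem \ref{unif}). The list is the same if one only asks for an open embedding of $\calU_g$ in the quotient by some discrete group which sends the nodal curves onto a hyperplane. The maps are not assumed to come from geometry.

These statements follow from a result in which the map need not be injective and the dimension of $\calD$ is arbitrary. Consider a period map on $\calU_g$, $g\geq 4$, whose monodromy is a reflection around a nodal curve and is non-abelian around a cuspidal curve. Then \emph{either the reflection has order two and $g=6$, or it has higher order, $\calD$ is a ball and $g=4$} (Theorem \ref{PL}).

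Some condition on the domain of definition is necessary. Indeed $\calM_5$ is rational \cite{Ka}, and so are several arithmetic quotients of type IV of the same dimension \cite{Ma}. We make no claim about maps which are only defined on a smaller open set than $\calU_g$. Earlier negative results concern other spaces: the orbifold $\calM_g$ itself is not locally symmetric by a theorem of Ivanov (see \cite[\S2.2]{F}), and ball quotient structures on certain spaces of point configurations are excluded in \cite{NM}. Ivanov's theorem is about the mapping class group, which is only a quotient of $\pi_1(\calU_g)$. Our argument needs no presentation of $\pi_1(\calU_g)$ and no list of the Petri divisors.

The first section shows that certain stable curves are not limits of curves violating the Petri condition. The method is that of Eisenbud and Harris \cite{EH}, in a form close to \cite{P}. In section 2 these curves provide commuting subgroups of $\pi_1(\calU_g)$. Tails of genus one, two and three give the Artin relations of types $A_2$, $A_5$ and $\widetilde E_7$, the last one by a theorem of Looijenga \cite{L1,L3}.

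In section 3 we study the corresponding reflections. When they have order two, a tail of genus three produces an isotropic vector. The roots of the complementary curve must then generate an infinite group and span a semidefinite space. This is possible only if the complementary curve has genus three too. The last section applies this to uniformizations.

\medskip
\noindent\emph{Notation.} We work over $\bbC$. Moduli spaces and their fundamental groups are understood in the orbifold sense; in $(*)$ we disregard the hyperelliptic involution when $g=2$. The closure of the locus of irreducible nodal curves is denoted by $\Delta_0$.\\
- $V$ is either a complex vector space with a hermitian form of signature $(1,n)$ or a real vector space with a symmetric form of signature $(2,n)$, where $n\geq 3$. The associated ball or domain of type IV is $\calD$, and $\Gamma\subset\Aut(\calD)$ is a discrete subgroup.\\
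- A \emph{root} is a vector $a\in V$ with $(a,a)=-2$, taken up to scalars of modulus one. It defines the \emph{hyperplane} $\calD\cap a^\perp$. A \emph{reflection} fixes $a^\perp$ pointwise and multiplies $a$ by some $\mu\neq1$, $|\mu|=1$. We use the same word for the induced automorphism of $\calD$, which determines it. In type IV we always have $\mu=-1$.\\
- For $\Gamma$ arithmetic, a \emph{Heegner divisor} is a union of finitely many orbits of rational hyperplanes.\\
- A \emph{period map} $\varphi:\calU_g\to\calD/\Gamma$ is given by a holomorphic map from the universal cover of $\calU_g$ to $\calD$ which is equivariant for a homomorphism $\rho:\pi_1(\calU_g)\to\Gamma$.

\section{Petri general curves and their limits}
\subsection{Pointed curves}
A smooth curve $C$ is \emph{Petri general} if the multiplication map
\[
H^0(L)\otimes H^0(K_C\otimes L^{-1})\to H^0(K_C)
\]
is injective for every line bundle $L$. We need the analogue for a pointed curve $(C,p)$ (cf. \cite{CHT,P}).

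A \emph{relation} is a nonzero element $\xi$ in the kernel of the multiplication on
\[
H^0(C\setminus p,L)\otimes H^0(C\setminus p,K_C\otimes L^{-1}).
\]
Choose a coordinate $z$ at $p$ and meromorphic frames of the two bundles whose product has a simple pole at $p$. Then $\xi$ has an expansion $\sum c_{ab}z^aw^b$, where $w$ is the copy of $z$ on the second factor, and
\[
\ord_p\xi=\min\{a+b:\ c_{ab}\ne0\}
\]
does not depend on the choices. Let $s_0,s_1,\dots$ and $s'_0,s'_1,\dots$ be bases of the two spaces with strictly decreasing orders at $p$. Then $\ord_p\xi$ is the least value of $\ord s_i+\ord s'_j$ among the terms $s_i\otimes s'_j$ occurring in $\xi$. Since $s_is'_j$ cannot have a simple pole at $p$, we always have $\ord_p\xi\neq0$.

We call $(C,p)$ \emph{Petri general} if it has no relation of positive order. In this case
\begin{equation}\label{neg}
\ord_p\xi\le-1\quad\text{for every relation }\xi.
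\end{equation}
These curves form a subset $\calU_{h,1}$ of $\calM_{h,1}$.

\begin{lemma}\label{low}
A pointed curve $(C,p)$ of genus $h\le3$ is Petri general exactly in the following cases:
\begin{enumerate}[$a)$]
\item $h\leq1$;
\item $h=2$ and $p$ is not a Weierstrass point;
\item $C$ is a plane quartic whose tangent line at $p$ meets it in two further distinct points.
\end{enumerate}
\end{lemma}
\begin{proof}
A hyperelliptic curve of genus three has a relation of positive order for $L=g^1_2$, so we leave these curves aside. Let $\xi$ be a relation of positive order. Suppose that it contains a term $s_i\otimes s'_j$ with $i,j\geq1$. After twisting by a multiple of $p$, both $L$ and $K_C\otimes L^{-1}$ have two independent sections. One of them has degree at most $h-1$, which is impossible.

Hence $\xi=s_0\otimes s'+s\otimes s'_0$, where $s$ is a combination of the $s_i$ with $i\geq 1$. The function $f=s/s_0=-s'/s'_0$ is not constant, and the differentials $\omega=s_0s'_0$ and $f\omega$ are holomorphic. Write the polar divisor of $f$ as $ep+F$ with $p\notin F$. Both $s_0$ and $s_0'$ vanish on $F$, so
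\[
\operatorname{div}(\omega)\ge ep+2F.
\]
Conversely, such a pair $(f,\omega)$ gives the relation $1\otimes f\omega-f\otimes\omega$ of positive order, with $L=\mathcal O(F)$. There is no such pair for $h\le1$. For $h=2$ we must have $e=2$ and $F=0$. For $h=3$ we have $e+\deg F\ge3$, so that $\operatorname{div}(\omega)\geq3p$ or $\operatorname{div}(\omega)=2p+2q$.
\end{proof}

\subsection{Chains}
The next lemma accounts for the effect of an elliptic tail.

\begin{lemma}\label{laurent}
Let $S,S'$ be subspaces of $\bbC[z,z^{-1}]$ such that $ss'\,dz/z(z-1)^2$ has no residue at $z=1$ for all $s\in S$, $s'\in S'$. Let $\xi=\sum c_{ab}z^aw^b\in S\otimes S'$ satisfy $\xi(z,z)=0$. If all terms of $\xi$ have $a+b\in\{1,2\}$, then $\xi=0$.
\end{lemma}
\begin{proof}
Put $\theta=z\,d/dz$. The hypothesis says that $\theta(s)s'+s\theta(s')=ss'$ at $z=1$. Suppose that one of the spaces, say $S'$, vanishes at $1$. Then $S$ vanishes there too, or $S'$ vanishes to order two. So $\xi$ is divisible by $(z-1)(w-1)$ or by $(w-1)^2$. A nonzero multiple of either has two terms whose total degrees differ by at least two, hence $\xi=0$.

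Otherwise there are constants with $\alpha+\beta=1$ such that $\theta s=\alpha s$ and $\theta s'=\beta s'$ at $1$, for all $s$ and $s'$. Thus $\sum_a(a-\alpha)c_{ab}=0$ for all $b$ and $\sum_b(b-\beta)c_{ab}=0$ for all $a$. With $u_a=c_{a,1-a}$ and $v_a=c_{a,2-a}$ this reads
\[
(a-\alpha)u_a+(a+1-\alpha)v_{a+1}=0,\qquad (\alpha-a)u_a+(\alpha+1-a)v_a=0.
\]
Adding, we get $(a+1-\alpha)v_{a+1}=(a-1-\alpha)v_a$. So the least index $a$ with $v_a\neq0$ could only be $\alpha$, whereas the second equation gives $v_\alpha=0$. Hence all $v_a$ vanish, and $u_a=0$ for $a\neq\alpha$. A monomial which vanishes on the diagonal is zero.
\end{proof}

Let $(C_1,p_1)$ and $(C_2,p_2)$ be Petri general, possibly of genus zero. Join $p_1$ to $p_2$ by a string of $k\geq0$ projective lines, each attached to its neighbours at $0$ and $\infty$. At the point $1$ of the $j$-th line attach a curve $E_j\in\Mbar_{1,1}$, which may be nodal. We call the stable model of this curve a \emph{chain}. If we omit $C_2$ and mark its point of attachment, we get a \emph{pointed chain}.

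Let $Z_g\subset\Mbar_g$ and $Z_{h,1}\subset\Mbar_{h,1}$ be the closures of $\calM_g\setminus\calU_g$ and of $\calM_{h,1}\setminus\calU_{h,1}$.

\begin{proposition}\label{chain}
No chain belongs to $Z_g$, and no pointed chain belongs to $Z_{h,1}$.
\end{proposition}
\begin{proof}
The pairs $(L,\xi)$ violating either Petri condition form bounded families; in the pointed case we may normalize $\deg L=h-1$. So if the statement fails, there is a smoothing $\calX$ over a disc with parameter $t$, together with a line bundle $\calL$ and a tensor $\xi$, meromorphic in $t$, which violates the condition for $t\neq0$. After base change and blowing up, $\calX$ is smooth and its central fibre is nodal. This fibre consists of the curves $C_i$ and a string of lines, some of which carry at the point $1$ a connected curve $E$ of arithmetic genus one.

Twist $\calL$ by the divisors $E$ so that it has total degree zero on each of them. Put $\calL'=\omega_{\calX}(\sum E)\otimes\calL^{-1}$, adding the marked section in the pointed case. This bundle also has total degree zero on each $E$.

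Let $Y$ be one of the $C_i$ or a line of the string. Consider the sections of $\calL$ and $\calL'$ over $t\neq 0$ which are regular at the general point of $Y$, with poles of bounded order allowed along the marked section. Let $S_Y,S'_Y$ be the spaces of their restrictions to $Y$. After multiplication by a suitable power of $t$, the tensor $\xi$ restricts to a nonzero element $\xi_Y\in S_Y\otimes S'_Y$ in the kernel of multiplication. If two such components $Y,Y'$ meet at $x$, then
\begin{equation}\label{node}
\ord_x\xi_Y+\ord_x\xi_{Y'}\ge0.
\end{equation}
Indeed, write $\calX$ locally as $zz'=t$, choose frames with product $dz/z$, and expand $\xi=\sum c_{ab}(t)z^aw^b$. Let $\nu_{ab}$ be the order of $c_{ab}$ at $t=0$. The terms of $\xi_Y$ are those with $\nu_{ab}$ minimal. The terms of $\xi_{Y'}$ are those with $\nu_{a'b'}+a'+b'$ minimal, and they have exponents $(-a',-b')$. Comparing the two minima gives $a'+b'\le a+b$, which is \eqref{node}.

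Next we claim that on each line $Y$ of the string
\begin{equation}\label{line}
\ord_0\xi_Y\geq1\ \Longrightarrow\ \ord_\infty\xi_Y\le-1.
\end{equation}
If $Y$ carries no curve $E$, then $\xi_Y$ is a Laurent polynomial in frames with product $dz/z$, and the claim is clear. Suppose that $Y$ carries $E$, and let $E'\subset E$ be the component meeting $Y$. If a section $s$ has order zero along $Y$ and horizontal divisor $F$, then
\[
0=\operatorname{div}(s)\cdot E=F\cdot E-\ord_{E'}s.
\]
Hence $\ord_{E'}s\geq0$, and the restriction of $s$ has no pole at $1$. Thus $S_Y$ and $S'_Y$ consist of Laurent polynomials, in frames with product $dz/z(z-1)^2$. Their products have no residue at $1$, because a small circle around this point deforms to a cycle which bounds in the nearby fibres. Moreover $\ord_0\xi_Y=\min(a+b)$ and $\ord_\infty\xi_Y=2-\max(a+b)$. So \eqref{line} follows from Lemma \ref{laurent}.

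Now start with \eqref{neg} on $C_1$ and apply \eqref{node} and \eqref{line} alternately. In the unpointed case we obtain a relation of positive order on $C_2$. In the pointed case the order at the marked point is negative, although it is positive for $t\neq0$ and cannot drop in the limit. Both are contradictions.
\end{proof}

In particular $\calU_{h,1}$ is open and dense in $\calM_{h,1}$.

\section{Subgroups of the fundamental group}
Let $\Mhat_{h,k}$ be the space of stable pointed curves with a tangent ray at each marked point and, at each node, a ray in the tensor product of the two tangent lines. It is a connected orbifold with corners, and gluing at marked points gives continuous maps between these spaces \cite{KSV}. Let $\Uhat_g$ and $\Uhat_{h,1}$ be the inverse images of the complements of $Z_g$ and $Z_{h,1}$. We shall use repeatedly that removing a closed subset of the boundary of an orbifold with corners does not change its homotopy type. Thus $\pi_1(\Uhat_g)=\pi_1(\calU_g)$, and
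\[
G_h=\pi_1(\Uhat_{h,1})
\]
is the fundamental group of the space of Petri general pointed curves with a nonzero tangent vector. A \emph{meridian} in any of these groups is an element conjugate to a small positive loop around the general point of $\Delta_0$. The meridians form a single conjugacy class.

\subsection{Tails of genus at most three}
Elements indexed by the vertices of a graph satisfy its \emph{Artin relations} if $xyx=yxy$ for adjacent vertices and $xy=yx$ for the other pairs.

\begin{lemma}\label{artin}
For $h=1,2,3$ the group $G_h$ contains meridians satisfying the Artin relations of $A_2,A_5,\widetilde E_7$ respectively. Every meridian is conjugate to one of them by an element of the subgroup they generate. For $h=1,2$ this subgroup is $G_h$.
\end{lemma}
\begin{proof}
By Lemma \ref{low}, for $h=1,2$ a Petri general pointed curve with a tangent vector has a unique equation
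\[
y^2=x^3+a_2x+a_3\qquad\text{or}\qquad y^2=x^6+a_2x^4+\dots+a_6,
\]
the marked point and the vector being standard ones at infinity. So $G_1$ and $G_2$ are the braid groups on three and six strands, and the meridians are the half twists.

Let $Q$ be the root lattice $E_7$, with Weyl group $W$ and affine Weyl group $\widetilde W$. Let $\mathfrak h^\circ\subset\Hom(Q,\bbC)$ be the set where no root takes an integer value, and let $T^\circ$ be its image in $T=\Hom(Q,\bbC^*)$. By a theorem of Looijenga (\cite[\S1]{L1}, see also \cite{L3}), the pairs of Lemma \ref{low}\,$c)$ are parametrized by $T^\circ/W$, and the general point of $(T\setminus T^\circ)/W$ corresponds to a general pointed quartic with one node. The isomorphism $\calU_{3,1}\cong T^\circ/W$ is one of orbifolds, as neither side has isotropy in codimension one. The \'etale double cover $\mathfrak h^\circ/\widetilde W$ has as fundamental group the Artin group of $\widetilde E_7$, generated by loops around its irreducible discriminant \cite{vdL}. This proves the assertions for $\pi_1(\calU_{3,1})$ in place of $G_3$.

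The kernel of $G_3\to\pi_1(\calU_{3,1})$ is generated by the central element $\tau$ which rotates the tangent vector. The tangent line bundle is trivial on $T^\circ$, so a power of it is trivial on $\calU_{3,1}$. This gives a homomorphism $\nu:G_3\to\bbZ$ with $\nu(\tau)\neq0$. It is constant on meridians. Therefore a meridian of $\pi_1(\calU_{3,1})$ lifts to a unique meridian of $G_3$, and the Artin relations hold for the lifts.
\end{proof}

We refer to the meridians in this lemma as the \emph{standard} ones.

\subsection{Gluing}
From now on $g\geq4$, except in Theorem \ref{unif}. As a base point of $\Uhat_g$ we take a chain $X$ with rational $C_1,C_2$ and smooth elliptic tails $E_1,\dots,E_g$, with a ray on each branch of each node. For $1\le h\le g-1$ there is a node which cuts $X$ into two pointed chains, containing $E_1,\dots,E_h$ and $E_{h+1},\dots,E_g$.

Consider the open subset of $\Uhat_{h,1}\times\Uhat_{g-h,1}$ on which the glued curve lies in $\Uhat_g$. By Proposition \ref{chain} it contains this pair of chains and all pairs of smooth curves. So we obtain a homomorphism
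\[
G_h\times G_{g-h}\longrightarrow\pi_1(\calU_g).
\]
Let $\Pi_h$ and $\Pi'_{g-h}$ be the images of the two factors; they commute with each other. Varying only $E_i$ gives a homomorphism $G_1\to\pi_1(\calU_g)$, whose image we call $B_i$. The meridians of these subgroups are by definition the images of the meridians of the corresponding $G_h$.

\begin{lemma}\label{groups}
The following statements hold, as do the symmetric ones for the groups $\Pi'_h$.
\begin{enumerate}[$a)$]
\item $\Pi_1=B_1$, $\Pi_{h-1}\subset\Pi_h$ and $B_i\subset\Pi_h$ for $i\le h$. These inclusions, and those in $\pi_1(\calU_g)$, send meridians to meridians.
\item The groups $B_i$ are conjugate in $\pi_1(\calU_g)$. For $h\geq2$ the pair $(B_{h-1},B_h)$ is conjugate to $(B_1,B_2)$ in $\Pi_h$. These conjugations respect meridians.
\item The standard meridians $m_1,\dots,m_5$ of $\Pi_2$ can be chosen so that $m_1,m_2$ are standard for $B_1$ and $m_4,m_5$ are standard for $B_2$.
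\end{enumerate}
\end{lemma}
\begin{proof}
$a)$ Replace $E_i$ by any point of $\Mbar_{1,1}$, or replace the first $h-1$ tails together by any point of $\calU_{h-1,1}$. We still get a chain, whose left part of genus $h$ is a pointed chain. By Proposition \ref{chain} this gives the inclusions. Since $E_i$ is allowed to be nodal, a meridian of $G_1$ goes to a loop around a branch of $\Delta_0$ at a point outside $Z_{h,1}$, respectively $Z_g$. This is a meridian. The other cases follow, because all meridians of $G_h$ are conjugate.

$b)$ Consider the gluing map
\[
\Mbar_{1,1}\times\Mbar_{1,1}\times\Mbar_{h-2,3}\to\Mbar_{h,1}.
\]
As $\Mbar_{1,1}$ is proper, the points $y$ such that the image of $\Mbar_{1,1}\times\Mbar_{1,1}\times\{y\}$ misses $Z_{h,1}$ form a Zariski open set. Its inverse image in $\Mhat_{h-2,3}$ is connected. So the homomorphisms $G_1\times G_1\to G_h$ defined by its points are all conjugate. By Proposition \ref{chain} it contains the curve obtained by removing any two tails from the left part of $X$. The first assertion is proved in the same way with $\Mbar_{1,1}\times\Mbar_{g-1,1}$.

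$c)$ Let the six roots of the sextic in the proof of Lemma \ref{artin} shrink to two clusters of three. The limit is a pointed chain with two tails, given by the two rescaled clusters. So $B_1$ and $B_2$ are the images of the braid groups of the clusters.
\end{proof}

\section{Period maps of Picard--Lefschetz type}
We say that a period map $\calU_g\to\calD/\Gamma$ is of \emph{Picard--Lefschetz type} if $\rho$ sends meridians to reflections and $\rho(B_1)$ is not abelian. As we shall see in \S\ref{cusps}, $\rho(B_1)$ is the local monodromy group at a general cuspidal curve. In this section we fix such a period map.

\subsection{Roots}
The reflections attached to meridians have a common eigenvalue $\mu$, which is a root of unity because $\Gamma$ is discrete. The linear group they generate maps to $\Gamma$ with finite kernel, so it is discrete too. Put
\[
c=2/|1-\mu|\ \geq1.
\]
Two distinct reflections with eigenvalue $\mu$ and roots $a,b$ commute if and only if $(a,b)=0$. They satisfy the braid relation if and only if $|(a,b)|=c$. It makes no difference whether these relations are read on $V$ or on $\calD$, since both reflections fix $a^\perp\cap b^\perp\neq0$.

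If $K$ is one of the groups $\Pi_h,\Pi'_h,B_i$, we denote by $\Phi(K)$ the set of roots of its meridians and by $V(K)$ their span. By Lemma \ref{artin}, for $h\le3$ this space is spanned by the roots of the standard meridians.

\begin{lemma}\label{roots}\
\begin{enumerate}[$a)$]
\item For $h\leq3$ the roots of the standard meridians of $\Pi_h$ or $\Pi'_h$ can be chosen with Gram matrix $-2I+cA$, where $A$ is the adjacency matrix of $A_2$, $A_5$ or $\widetilde E_7$.
\item The spaces $V(\Pi_h)$ and $V(\Pi'_{g-h})$ are orthogonal.
\item If $a,b$ are roots of meridians and $|(a,b)|<2$, then $|(a,b)|^2/c^2$ is an algebraic integer.
\end{enumerate}
\end{lemma}
\begin{proof}
$a)$ The graphs are trees, so it suffices to show that the reflections are distinct. For $h=1$ this holds by assumption. In the other two graphs, for any two vertices there is a third one adjacent to exactly one of them. If two reflections coincide, we thus find two adjacent ones which commute, and which are therefore equal. This equality propagates along the graph. Then all meridians of the group have the same image, whereas $\rho(B_i)$ is not abelian.

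$b)$ A reflection attached to $\Pi_h$ is conjugate in $\rho(\Pi_h)$ to one attached to $B_1$, so it is not central in $\rho(\Pi_h)$. Hence it differs from every reflection attached to $\Pi'_{g-h}$, and it commutes with them.

$c)$ The plane spanned by $a,b$ is definite, so the product of the two reflections has finite order. Its trace on this plane is $\mu(2-|(a,b)|^2/c^2)$.
\end{proof}

The largest eigenvalue of $A$ is $\sqrt3$ for $A_5$ and $2$ for $\widetilde E_7$, and it is simple. So the Gram matrix is negative semidefinite of corank one in the two cases
\[
h=2,\ \mu\text{ of order three }(c^2=4/3),\qquad\qquad h=3,\ \mu=-1\ (c=1).
\]
In these cases a generator of its kernel gives an isotropic combination $\delta\in V(\Pi_h)$ of the standard roots. We must exclude that the roots are linearly dependent.

\begin{lemma}\label{delta}
In both cases $\delta\ne0$.
\end{lemma}
\begin{proof}
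Let $P$ be the definite plane $V(B_h)$. The set $\Phi(B_h)$ consists of four roots in the first case (those of the group $G_4$ of \cite{ST}) and of three in the second. Any two of them satisfy $|(a,b)|=c$. Call \emph{weight} a vector of $P$ which is orthogonal to one of these roots and has norm $-2c^2/(4-c^2)$. This norm is $-1$ in the first case and $-2/3$ in the second. The angles between weights are the same as those between roots. So for any two weights $u,v$ we have, respectively,
\begin{equation}\label{weights}
|(u,v)|^2/c^2\in\{3/4,\,1/4\}\qquad\text{or}\qquad|(u,v)|^2/c^2\in\{4/9,\,1/9\}.
\end{equation}

By Lemma \ref{groups}\,$b),c)$ there is a conjugate of $\Pi'_2$ in $\Pi'_{g-h+1}$ in which $B_h$ is generated by the two standard meridians at one end. Let $b$ be the root of its middle meridian. Its orthogonal projection to $P$ is a weight by Lemma \ref{roots}\,$a)$, and it is orthogonal to $V(\Pi_{h-1})$ by Lemma \ref{roots}\,$b)$.

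Assume that $\delta=0$. Then $V(\Pi_h)$ has dimension $4$ or $7$, hence
\[
V(\Pi_h)=V(\Pi_{h-1})\oplus P.
\]
There is a root $a\in\Phi(\Pi_h)$ whose projection to $P$ is a weight. For $h=2$ take the middle standard root. For $h=3$ the set $\Phi(\Pi_3)$ is a root system of type $E_7$, and it contains $\Phi(\Pi_2)\cup\Phi(B_3)$ as a subsystem $A_5\oplus A_2$. Take $a$ outside this subsystem. Since the lattice $A_5$ has no proper integral overlattice, the projection of $a$ lies in $A_2^*\setminus A_2$. It is no longer than a root, so it is a weight.

Now $(a,b)$ is the product of two weights, and \eqref{weights} contradicts Lemma \ref{roots}\,$c)$.
\end{proof}

\subsection{Reflections of order two}
Let $\tau\in\pi_1(\calU_g)$ be the loop which rotates the ray at the node between $E_3$ and $E_4$. It is a loop around the divisor of curves with a tail of genus three. The rotation can be performed on either branch, so $\tau\in\Pi_3\cap\Pi'_{g-3}$.

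\begin{lemma}\label{twist}
If $\mu=-1$, then $\rho(\tau)$ has infinite order and $V(\Pi'_{g-3})$ is negative semidefinite.
\end{lemma}
\begin{proof}
Realize $\calD$ as a bounded convex domain, and suppose that $\rho(\tau)$ has finite order $e$. Near a point of $\calU_{3,1}\times\calU_{g-3,1}$ the period map is a bounded single valued function of the $e$-th root of the smoothing parameter and of the other coordinates. So it extends over this stratum, with values in $\calD$ by the maximum principle. Fixing the second factor, we get a holomorphic map from the universal cover of $\calU_{3,1}$ to $\calD$ which is equivariant for $G_3$.

The standard meridians act as involutions, so the Artin group of $\widetilde E_7$ acts through $\widetilde W$ and the map descends to $\mathfrak h^\circ$. It is then constant, by the theorems of Riemann and Liouville. Thus the image of $\widetilde W$ fixes a point of $\calD$ and is finite. But for a standard root $a$ it contains the reflections in all the roots $a+k\delta$, $k\in\bbZ$. These are distinct by Lemma \ref{delta}, and the first assertion follows.

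If $\calD$ is a ball, the second assertion holds because $V(\Pi'_{g-3})\subset\delta^\perp$. Let $\calD$ be of type IV and lift $\rho(\tau)$ to an isometry $\sigma$ of $V$. On a punctured disc transverse to the stratum we get a polarized real variation of Hodge structure of weight two, with $h^{2,0}=1$ and monodromy $\sigma$. Let $N$ be the logarithm of the unipotent part of $\sigma$. We use the following theorem of Schmid \cite{S}, proved without any integrality assumption in \cite{SS}. The eigenvalues of $\sigma$ have modulus one, and the weight filtration $W_\bullet$ of $N$ and the limit Hodge filtration $F^\bullet$ form a mixed Hodge structure whose primitive parts are polarized.

Since $\Gamma$ is discrete and $\sigma$ has infinite order, it follows that $N\neq0$. So there is a nonzero graded piece of weight $3$ or $4$, and $F^2$ does not vanish on it. As $\dim F^2=1$, the piece $W_2/W_1$ is of type $(1,1)$, and the form is negative definite on its primitive part. The kernel of $N$ lies in $W_2$ and maps to this primitive part, preserving the form. Hence $\ker N$ is negative semidefinite. Finally $\tau$ commutes with $\Pi'_{g-3}$, so each root in $\Phi(\Pi'_{g-3})$ is an eigenvector of $\sigma$ and lies in $\ker N$.
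\end{proof}

A set of roots is \emph{connected} if it is not the union of two nonempty orthogonal subsets.

\begin{lemma}\label{e7}
Let $\Sigma$ be a connected set of roots which contains a root system of type $E_7$ and spans a negative semidefinite space $R$, with radical $J$. If the reflections of order two in these roots generate a discrete group, then $\dim R/J\leq8$.
\end{lemma}
\begin{proof}
The group acts trivially on $J$ and on $V/R$. It is therefore a discrete subgroup of an extension of a compact group by a unipotent group. So it is amenable, and it is virtually solvable by the Tits alternative. Let $H$ be its image in the isometry group of $R/J$, which we complexify if it is real. Since $\Sigma$ is connected, $H$ is irreducible.

Assume that $\dim R/J\geq9$. If $H$ is finite, it is a symmetric group or a group of monomial matrices by \cite{ST}. If it is infinite, the identity component of its closure is a nontrivial torus. This torus does not consist of scalars, because all determinants are $\pm1$. Its weight spaces are permuted transitively and one of them is moved by a reflection. Hence they are lines, and $H$ is again monomial.

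In all cases $H$ maps with abelian kernel to a symmetric group, each reflection going to a transposition or to the identity. So a finite subgroup generated by reflections has only cyclic and alternating composition factors. But $\mathrm{Sp}_6(\mathbb F_2)$ is a composition factor of the Weyl group of $E_7$.
\end{proof}

\subsection{The classification}
\begin{theorem}\label{PL}
Let $g\geq4$ and let $\calU_g\to\calD/\Gamma$ be a period map of Picard--Lefschetz type. Here $\calD$ is a ball or a domain of type IV of any dimension $n\ge3$, and $\Gamma$ is any discrete group. Then one of the following holds:
\begin{enumerate}[$a)$]
\item the reflections have order two and $g=6$;
\item the reflections have order at least three, $\calD$ is a ball and $g=4$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume first that $\mu\neq-1$ and $g\geq5$. Then $\calD$ is a ball and $c>1$, so $V(\Pi'_3)$ contains a positive vector. The space $V(\Pi_2)$ is orthogonal to it, hence negative definite. This forces $c\sqrt3\le2$, and equality is excluded by Lemma \ref{delta}. So the five standard roots of $\Pi_2$ are independent. Their reflections generate a finite irreducible group of rank five, have order at least three, and do not all commute. This is impossible by \cite{ST}: in rank five such reflections occur only in monomial groups, where they are diagonal.

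Now let $\mu=-1$. If $g=4$ or $5$, then $\rho(\Pi'_{g-3})$ is the Weyl group of $A_2$ or $A_5$, by Lemmas \ref{artin} and \ref{roots}. It contains $\rho(\tau)$, contrary to Lemma \ref{twist}.

Finally let $g\geq7$, so that $\Pi'_4\subset\Pi'_{g-3}$. By Lemma \ref{groups}\,$b)$, the set $\Phi(\Pi'_4)$ contains a root system $\Psi$ of type $A_5$ which contains both $\Phi(B_{g-2})$ and $\Phi(B_{g-3})$. The sets $\Psi$ and $\Phi(\Pi'_3)$ are connected and have $\Phi(B_{g-2})$ in common, so their union $\Sigma$ is connected. Its span is negative semidefinite by Lemma \ref{twist}. It contains a system $E_7\subset\Phi(\Pi'_3)$ and the system $\Phi(B_{g-3})$ of type $A_2$, which is orthogonal to it by Lemma \ref{roots}\,$b)$. These span a definite space of dimension nine, contrary to Lemma \ref{e7}.
\end{proof}

\section{Uniformizations}
In this section $n=3g-3$. We say that a period map \emph{sends $\Delta_0$ onto a hyperplane} if it extends holomorphically over the general point of $\Delta_0$, and maps $\Delta_0$ with generically finite fibres into the image of a hyperplane in $\calD/\Gamma$.

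\subsection{Cuspidal curves}\label{cusps}
Let $\Omega$ be a small ball in the versal deformation space of a general curve of arithmetic genus $g$ with one cusp. Its discriminant $\Delta$ is an irreducible singular hypersurface. The ball $\Omega$ is an open subset of the moduli space of pseudostable curves. There is a proper birational morphism from $\Mbar_g$ to that space, whose fibre over our curve is $\Mbar_{1,1}\times\{y\}$ with $y\in\calM_{g-1,1}$ general \cite{HH}. This fibre misses $Z_g$, by the proof of Lemma \ref{groups}\,$b)$. Hence, for $\Omega$ small, $\Omega\setminus\Delta$ is an open subset of $\calU_g$, and the image of its fundamental group is conjugate to $B_1$.

If $\rho(B_1)$ is abelian, the braid relation shows that it is generated by the image $r$ of a meridian. The period map then lifts to a map $\psi:\Omega\setminus\Delta\to\calD/\langle r\rangle$.

\begin{lemma}\label{cusp}
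Assume that $\varphi$ is injective and that $\rho(B_1)$ is abelian. Let $F=(q,u_2,\dots,u_n)$ be an injective holomorphic map to $\bbC^n$, defined on an open subset of $\calD/\langle r\rangle$ which contains the image of $\psi$. Then $f=F\circ\psi$ cannot extend over a general point of $\Delta$ in such a way that $q|_\Delta=0$ and $f|_\Delta$ has rank $n-1$.
\end{lemma}
\begin{proof}
Suppose that it does. As $\Delta$ is irreducible, $f$ extends holomorphically to $\Omega$. It is injective outside $\Delta$, so its Jacobian vanishes at most along $\Delta$. At a general point of $\Delta=\{t=0\}$ the functions $t,u_2,\dots,u_n$ are coordinates and $q$ is a unit times $t^e$. Injectivity gives $e=1$. So the Jacobian vanishes nowhere, and $\Delta$ is contained in the smooth hypersurface $q=0$. This is absurd.
\end{proof}

\begin{proposition}\label{inj}
An injective period map which sends $\Delta_0$ onto a hyperplane is of Picard--Lefschetz type.
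\end{proposition}
\begin{proof}
The monodromy $r$ around a general point of $\Delta_0$ has finite order $e$. On the local cover of degree $e$ the period map lifts to $\calD$, and $r$ fixes the image of the ramification divisor, which contains an open piece of a hyperplane. So $r$ is the identity or a reflection. In a bounded realization of $\calD$ centred on this hyperplane, the hyperplane is $z_1=0$ and $r$ rotates $z_1$. Lemma \ref{cusp}, applied to $F=(z_1^e,z_2,\dots,z_n)$, shows that $\rho(B_1)$ is not abelian. In particular $r\neq1$.
\end{proof}

\subsection{Complements of Heegner divisors}
\begin{proposition}\label{arr}
If $g\geq4$, every isomorphism $(*)$ sends $\Delta_0$ onto a hyperplane.
\end{proposition}
\begin{proof}
The isomorphism is algebraic by Borel's extension theorem. Take a small neat normal subgroup $\Gamma'\subset\Gamma$ of finite index and a smooth $\Gamma/\Gamma'$-equivariant toroidal compactification of $\calD/\Gamma'$ \cite{AMRT}. In type IV, choose the fans so that the hyperplanes of $\calH$ through a zero-dimensional cusp cut out unions of cones (see \cite{L2}). The closure of $\calH/\Gamma'$ and the boundary are then locally given by a linear arrangement and by a normal crossing divisor in two independent sets of coordinates. Blow up the closures of the intersections of hyperplanes, in order of increasing dimension. This gives a compactification $Y$ of $(\calD\setminus\calH)/\Gamma'$ with normal crossing boundary.

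By \cite{dJO}, the moduli map of a family of smooth curves on the complement of a normal crossing divisor extends to a morphism to the coarse space of $\Mbar_g$, and the topological type is constant on each open stratum. So some boundary divisor $E$ of $Y$ maps onto $\Delta_0$. The birational morphism $Y/(\Gamma/\Gamma')\to\Mbar_g$ is an isomorphism at the general point of $\Delta_0$, so $\rho$ sends a meridian to a generator $r$ of an inertia group of $E$. If $E$ is a hyperplane, we are done. We exclude the other possibilities.

\smallskip
\noindent\emph{$E$ lies over an intersection of hyperplanes of dimension $d$, $0<d<n-1$.} Up to a finite \'etale cover, the open stratum of $E$ is the product of an open subset of this intersection and an open subset of $\bbP^{n-d-1}$. It maps dominantly and generically finitely to $\calM_{g-1,2}$. The monodromy groups of the two factors are infinite, they commute, and they generate a subgroup of finite index in the mapping class group. An infinite normal subgroup of such a group contains a pseudo-Anosov class, and the centralizer of this class is virtually cyclic \cite{I}. So both groups are virtually cyclic, which is impossible.

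\smallskip
\noindent\emph{$E$ lies over a point $x\in\calD$.} In a bounded realization centred at $x$, the element $r$ is a scalar, of some order $e$. If $e>1$, then $x$ is its only fixed point. Since $B_1$ and $B_2$ commute, all their meridians then have the same fixed point. So $\rho(B_1)$ is abelian, and this is also true if $e=1$. Choose the coordinates so that $z_1=0$ belongs to $\calH$. Then $F=(z_1^e,z_2/z_1,\dots,z_n/z_1)$ contradicts Lemma \ref{cusp}.

\smallskip
\noindent\emph{$E$ is a toroidal divisor.} In suitable Siegel domain coordinates $r=\exp N$ is the translation $z_1\mapsto z_1+1$. Lemma \ref{cusp} with $F=(e^{2\pi iz_1},z_2,\dots,z_n)$ gives a contradiction as soon as $\rho(B_1)$ is abelian.

If $E$ lies over a zero-dimensional cusp, this cusp is the only isotropic line in $\ker N$. As before, all meridians of $B_1$ then belong to the same cusp. They lie in the centre of its unipotent radical, so they commute.

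If $E$ lies over a one-dimensional cusp, then $\calD$ is of type IV and $N$ spans $\Lambda^2J\subset\mathfrak{so}(V)$ for an isotropic plane $J$. Two such elements commute if and only if the lines $\bbP(J)$ meet. Suppose that $\rho(B_1)$ is not abelian. Then each of $B_1,B_2,B_3$ gives two disjoint isotropic lines, and lines from different groups meet. The two lines of $B_1$ span a $\bbP^3$, whose isotropic points form a smooth quadric. The other four lines lie in the opposite ruling of this quadric. A line of $B_3$ meets both lines of $B_2$, so it equals both, which is absurd.
\end{proof}

\begin{theorem}\label{unif}
For $g\geq2$ the following are equivalent.
\begin{enumerate}[$a)$]
\item The orbifold $\calU_g$ is isomorphic to $(\calD\setminus\calH)/\Gamma$, where $\calD$ is a ball or a domain of type IV, $\Gamma$ is arithmetic and $\calH$ is a Heegner divisor.
\item There is an injective period map $\calU_g\to\calD/\Gamma$, with $\dim\calD=3g-3$ and $\Gamma$ discrete, which sends $\Delta_0$ onto a hyperplane.
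\item $g=2,3,4$ or $6$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $g\geq4$, $a)$ implies $b)$ by Proposition \ref{arr}, and $b)$ implies $c)$ by Proposition \ref{inj} and Theorem \ref{PL}. It remains to see that the known constructions satisfy $a)$ and $b)$.

The Petri general curves are all curves for $g=2$, the plane quartics for $g=3$, and the canonical curves on a smooth quadric for $g=4$. Their coarse moduli spaces are complements of Heegner divisors in ball quotients, and one component of the divisor is birational to $\Delta_0$. This is proved in \cite{DM} (six points of weight $1/3$), \cite{K1} and \cite{K2}.

For $g=6$ the same is proved in \cite{AK}, with $\calD$ of type IV, for the curves which are not hyperelliptic, trigonal, bielliptic or plane quintics. Such a curve $C$ is a quadric section of a unique, possibly nodal, quintic del Pezzo surface $Y$. Its period is that of the K3 double cover $S$ of $Y$ branched along $C$. By the base point free pencil trick, $C$ fails to be Petri general exactly when it has fewer than five $g^1_4$'s, that is when $Y$ is nodal, or when it has a vanishing thetanull. Both conditions define divisors. They are Heegner divisors provided that the Picard number of $S$ jumps along them (cf. \cite[\S3]{AK} and \cite{MY}).

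If $Y$ is nodal, a $(-2)$-curve on its resolution splits in $S$, so the Picard number jumps. If $Y$ is smooth and $C$ has a vanishing thetanull, this pencil has no base point. So $C$ lies on a quadric $z^2-xy=0$ and misses its vertex. The quadric does not contain $Y$, since $K_Y$ is not divisible by two. Thus $S$ has the equation $w^2=z^2-xy$, and its hyperplane section $x=0$ splits into two divisors of degree five. Classes coming from $Y$ have even degree, so the Picard number jumps again.

All four maps come from families of cyclic covers, so they are period maps in our sense. For $g=2$ the map is an isomorphism of orbifolds by construction. For $g\geq3$ this follows from the isomorphism of coarse spaces, because $\calU_g$ has no isotropy in codimension one.
\end{proof}

\begin{corollary}
Let $g\geq4$. Consider polarized integral variations of Hodge structure on $\calU_g$ of weight two with $h^{2,0}=1$, possibly defined only up to sign. There is one whose local monodromy groups at the general nodal and cuspidal curves are the reflection groups $W(A_1)$ and $W(A_2)$ if and only if $g=6$.
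\end{corollary}
\begin{proof}
Necessity is Theorem \ref{PL}, after adding a constant summand if $n<3$. In genus six the variation of \cite{AK} has this property, by Proposition \ref{inj}.
\end{proof}

\begin{remark}
Period maps extend over subsets of codimension two. Hence Theorem \ref{unif} also restricts arbitrary birational maps from $\calM_g$ to an arithmetic quotient of a ball or of a domain of type IV. If $g=5$ or $g\geq7$ and such a map sends $\Delta_0$ onto a hyperplane, then some divisor with Petri general generic member is contracted, or is sent to the boundary or into the branch locus of $\calD\to\calD/\Gamma$.
\end{remark}

\begin{remark}
The discreteness of $\Gamma$ is needed in genus five. The net of quadrics through a Petri general canonical curve of genus five has a smooth plane quintic as its discriminant. Following \cite{CT}, take the cyclic cover of degree five branched along this quintic. One eigenspace of its second cohomology has Hodge numbers $(1,12,0)$. It defines an equivariant map from the universal cover of $\calU_5$ to a ball of dimension twelve, for which meridians act as reflections of order five.
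\end{remark}

\end{document}
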